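# Covariates as a substitute for follow-up in survival data with a cure fraction

Claude

*Autonomous unpublished manuscript*

## Abstract

A survival plateau estimates the cure fraction only if the study lasted long enough. Existing tests of this assumption restrict the unobserved tail of the event time. We show that covariates can replace such restrictions. We consider mixture cure models in which the uncured follow a transformation model and the cure probability is an arbitrary function of the covariates. With a continuous covariate, and outside an explicit class of links, an arbitrarily short study determines the probabilities of being uncured up to one common factor. This holds even when the link, baseline and regression function are all unknown. For analytic links and a linear predictor the factor is determined too, with exactly one exception, the log-log link. For a known link or a parametric family of links, we construct a test of insufficient follow-up that allows continuous covariates, holds its level at every sample size and is consistent. We also give a confidence interval for the cure fraction of length $O_P(n^{-1/2})$, whether or not follow-up is sufficient. Finally, in a two-arm trial with hazard ratio $\theta>1$, certifying that less than a fraction $\epsilon$ of the uncured remain requires a sample size of order $(\theta-1)^{-2}\epsilon^{-\min(\theta,2)}$, up to a logarithm near $\theta=2$.

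## 1 Introduction

In many time-to-event studies part of the population will never have the event, such as patients cured of a cancer or borrowers who never default. Cure models estimate the size of this group and its dependence on covariates; see Maller and Zhou (1996), Amico and Van Keilegom (2018) and Maller et al. (2024). The difficulty is that a subject who is event-free when the study closes may be cured, or may only be late. Standard methods assume sufficient follow-up, which says that almost nobody is late.

Tests concerning this assumption were developed by Maller and Zhou (1994), Shen (2000) and Xie et al. (2024). Yuen and Musta (2024) proposed calling follow-up sufficient when less than a fraction $\epsilon$ of the uncured remain at the end of the study. Their test requires a decreasing density in the tail and a user-specified time after which events are negligible. Yuen et al. (2025) extended it to categorical covariates. To our knowledge, no test is available for continuous covariates. Parametric assessments are given by Selukar and Othus (2023) and Silva-Resende et al. (2026). When follow-up is insufficient, the cure fraction has been estimated by extreme value extrapolation (Escobar-Bach and Van Keilegom, 2019; Beirlant et al., 2025). All of these methods rest on how the event time distribution continues in time.

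In this paper we use information of another kind. If a covariate affects the timing of events, the high-risk uncured subjects are used up first, and the covariate mix among the failures drifts. The drift shows how much of the uncured population has been used up. This depletion idea is not new. It appears in successive sampling (Bickel et al., 1992) and in Cox regression for right-truncated data (Finkelstein et al., 1993). It also underlies the identifiability of the Cox mixture cure model (Li et al., 2001; Hanin and Huang, 2014). We determine how far it reaches, with no model for the cure probability. We find which transformation models identify the cure fraction from a finite follow-up and which do not. We then turn the answer into a test with a finite-sample guarantee, and determine how many subjects any such test needs.

Section 2 states the problem and the model. Section 3 contains the identification theorems, Section 4 the test and confidence interval, and Section 5 the required sample size. Proofs are in the Supplementary Material.

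## 2 Problem formulation and discussion

Let $T\in(0,\infty]$ be the event time, with $T=\infty$ for a cured subject. Let $X$ be a covariate vector whose support $\mathcal X\subset\mathbb R^d$ is compact and not contained in a hyperplane. The censoring time $C$ is independent of $T$ given $X$, and its conditional right endpoint is the study duration $\tau<\infty$. We observe $n$ independent copies of $(Y,\Delta,X)$, where $Y=\min(T,C)$ and $\Delta=1\{T\le C\}$. The mixture cure model is
$$F(t|x)=\mathbb P(T\le t\mid X=x)=p(x)F_u(t|x).$$
Here $p(x)\in(0,1]$ is the probability of being uncured, and $F_u(\cdot|x)$ is a proper distribution function. The cure fraction is $1-\bar p$, where $\bar p=\mathbb E\,p(X)$. Following Yuen and Musta (2024) and Yuen et al. (2025), we fix $\epsilon\in(0,1)$ and test
$$H_0:\ \max_{x\in\mathcal X}\{1-F_u(\tau|x)\}\ge\epsilon\qquad\text{versus}\qquad H_a:\ \max_{x\in\mathcal X}\{1-F_u(\tau|x)\}<\epsilon .\tag{1}$$

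### 2.1 Testing under tail assumptions

Without covariates, Yuen and Musta (2024) choose a time $\tau^*>\tau$ beyond which events are negligible. They reject when an estimate of the density $f(\tau)$ lies significantly below $\epsilon F(\tau)/(\tau^*-\tau)$. This inequality is sufficient for $H_a$ but not necessary.

For example, take a standard exponential $F_u$ and $\epsilon=0.01$, and let $\tau^*$ be the 99.95% quantile, as in their first simulation setting. If $\tau$ is the 99.5% quantile, then $H_a$ holds. Yet $f(\tau)=0.005p$ exceeds the threshold $0.0043p$, so the power tends to zero.

### 2.2 The transformation cure model

We leave $p$ an arbitrary measurable function and assume that
$$F_u(t|x)=\Phi\{A(t)+b(x)\}.\tag{2}$$
The *link* $\Phi$ is a distribution function on $\mathbb R$ with a continuous positive density $\phi$. The *baseline* $A:[0,\infty]\to[-\infty,\infty]$ is continuous and non-decreasing, with $A(0)=-\infty$ and $A(\infty)=\infty$. The *index* $b$ is continuously differentiable on $\mathbb R^d$, and is called linear if $b(x)=\beta^\top x$. We write $a=A(\tau)$ and assume only that $a>-\infty$, so that some events occur during the study.

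The link $\Phi(u)=1-\exp(-e^u)$ gives the Cox model, and the logistic link gives proportional odds. Both belong to the family
$$\Phi_\eta(u)=1-(1+\eta e^u)^{-1/\eta},\qquad \eta\ge0,\tag{3}$$
at $\eta=0$ and $\eta=1$. Taking $A=\log t$ and $\Phi$ unknown gives the accelerated failure time model. See Lu and Ying (2004) for transformation cure models with logistic $p$. At any single $x$, model (2) allows every continuous distribution. It restricts only how these distributions are related across $x$.

Two models are *equivalent* if they give the same $F(t|x)$ for all $t\le\tau$ and almost all $x$. For given covariate and censoring distributions, this means that they generate the same data. We say that $p$ is *identified* in a class of models if all equivalent models in the class share it almost everywhere.

## 3 Identification from a finite follow-up

Put $R=\Phi/\phi$. Call a link *exceptional* if, on some half-line $(-\infty,u_0)$, the function $R$ is periodic or satisfies
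$$R'=\lambda_1R+\lambda_0\tag{4}$$
for constants $\lambda_0,\lambda_1$. In the first theorem all four functions $p,\Phi,A,b$ are unknown.

**Theorem 1.** *Suppose that $b$ is non-constant on some line segment contained in $\mathcal X$, and that $\Phi$ is not exceptional. If $(\tilde p,\tilde\Phi,\tilde A,\tilde b)$ is equivalent to $(p,\Phi,A,b)$, then there are constants $c,k>0$ and $m_1,m_2$ such that*
$$\tilde p=c\,p\ \text{ a.e.},\qquad \tilde A=kA+m_1\ \text{ on }[0,\tau],\qquad \tilde b=kb+m_2\ \text{ on }\mathcal X,$$
$$\tilde\Phi(ku+m_1+m_2)=\Phi(u)/c\quad\text{for }u<a+\max_{\mathcal X}b .$$
*If both links are real analytic, then $c=1$. If both indices are linear, equation (4) needs to be excluded only for $\lambda_0=0$.*

*Conversely, if $a<\infty$, every $c$ with $\max_xF_u(\tau|x)<c\le1/\operatorname{ess\,sup}p$ occurs for some equivalent model.*

The constants $k,m_1,m_2$ are the usual normalizations of a transformation model (Ridder, 1990; Horowitz, 1996). All that a short follow-up hides about $p$ is therefore the single number $c$. In particular, the ratios $p(x)/p(x')$ are identified. Given a continuous prognostic covariate, one can thus tell whether a treatment cures more patients or only delays their events, without knowing the link. Moreover, a follow-up long enough for the highest-risk subjects fixes $c$, and with it every cure probability. For related results on mixed proportional hazards models with stayers, see Abbring (2002).

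The links used in practice are analytic, and for these the exceptions can be listed.

**Theorem 2.** *Consider models (2) with real analytic links, known or unknown.*

*(i) If $b$ is non-constant on a segment in $\mathcal X$, then $p$ is identified unless $\Phi$ is, up to location and scale, a generalized logistic link $(1+e^{-u})^{-\omega}$ with $\omega>0$, or the log-log link $\exp(-e^{-u})$.*

*(ii) If in addition the index is restricted to be linear, then $p$ is identified unless $\Phi$ is the log-log link, up to location and scale.*

*(iii) If the link is known to be the Cox link, then $p$ is identified whenever $b$ is non-constant on $\mathcal X$.*

*(iv) In the cases excluded in (i) and (ii), and whenever $b$ is constant, every model with $p\le1-\epsilon$ is equivalent to a model in the same class that has the same link and satisfies $H_0$. At such a model, no test of level $\alpha$ has power above $\alpha$, for any $n$.*

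Part (iii) is essentially the result of Li et al. (2001) and Hanin and Huang (2014), and is included because we need it below. With a binary covariate every index is linear up to a constant, so (iv) applies to the logistic link. Hence a two-arm trial can establish sufficient follow-up under proportional hazards, but cannot do so under proportional odds.

## 4 Testing procedure

We now take a linear index and a link from a given family $\{\Phi_\eta:\eta\in\mathcal E\}$, which may consist of a single link. The set $\mathcal X$ is treated as known. Let
$$\vartheta=(\eta,\beta,a)\in\Theta=\mathcal E\times\mathcal B\times(-\infty,\infty],\qquad q_\vartheta(x)=\Phi_\eta(a+\beta^\top x),\qquad e(\vartheta)=1-\min_{x\in\mathcal X}q_\vartheta(x),$$
where $\mathcal B\subset\mathbb R^d$. With $\vartheta_0$ the true value, $H_0$ reads $e(\vartheta_0)\ge\epsilon$. We make the following assumption on the censoring.

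**(A1)** There is a known finite partition of $\mathcal X$ into strata, within each of which $C$ is independent of $(T,X)$.

For categorical covariates this is just conditional independence.

### 4.1 Idea of the test

Let $\nu_t(dx)=\mathbb P(T\le t,\,X\in dx)$, and for $s\in[-\infty,a]$ let
$$\pi_{\vartheta,s}(x)=\Phi_\eta(s+\beta^\top x)/q_\vartheta(x).$$
The model implies that
$$\nu_t=\pi_{\vartheta_0,A(t)}\,\nu_\tau,\qquad t\le\tau.\tag{5}$$
The function $p$ has cancelled from this identity, so it need not be estimated. We keep every $\vartheta$ for which (5) nearly holds, for some value of $A(t)$ at each $t$. We then ask whether any retained value lies in $H_0$. Inverting moment conditions in this way remains valid under weak identification, as in Stock and Wright (2000).

### 4.2 Estimator of $\nu_t$

We use the redistribution form of the Kaplan–Meier weights (Efron, 1967; Stute, 1993). Call a subject *lost* if it is censored strictly before $\tau$. Give each subject weight $1/n$, and go through the losses in time order, breaking ties at random.

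At the $j$-th loss, the risk set consists of the subjects in the same stratum who have neither failed nor been lost earlier. The weight $w_j$ of the lost subject is shared equally among the other members of this set. With $W_i$ the final weights, define
$$\hat\nu_t=\sum_{i=1}^nW_i\Delta_i1\{Y_i\le t\}\,\delta_{X_i},\qquad r_n=\sqrt{\frac{2\log(6/\alpha)}{n}}\Big(2+n\sum_jw_j^2\Big).$$
If a lost subject is alone in its risk set, it keeps its weight and we set $r_n=\infty$. Signed measures on $\mathcal X$ are compared through the kernel norm
$$\|\sigma\|^2=\iint e^{-|x-x'|}\,\sigma(dx)\,\sigma(dx').$$

### 4.3 Test and confidence interval

Define
$$D_n(\vartheta)^2=\frac1\tau\int_0^\tau\min_{s\in[-\infty,a]}\|\hat\nu_t-\pi_{\vartheta,s}\hat\nu_\tau\|^2\,dt,$$
$$\mathcal C_n=\Big\{\vartheta\in\Theta:\ D_n(\vartheta)\le r_n,\ \ \hat\nu_\tau(\mathcal X)\le\max_{x\in\mathcal X}q_\vartheta(x)+r_n\Big\}.$$
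The second condition expresses $p\le1$. The test rejects $H_0$ if $\mathcal C_n$ contains no $\vartheta$ with $e(\vartheta)\ge\epsilon$. The confidence interval $I_n$ for $\bar p$ is the smallest interval containing all the points
$$\int\frac{d\hat\nu_\tau}{q_\vartheta}\ \pm\ \frac{r_n}{1-e(\vartheta)},\qquad\vartheta\in\mathcal C_n .$$

The level requires no further assumption. For the power we use three more.

**(A2)** In each stratum, $Y=\tau$ has positive probability.

**(A3)** The sets $\mathcal E$ and $\mathcal B$ are compact subsets of Euclidean spaces. Each $\Phi_\eta$ is analytic, and no two differ only by location and scale. The map $(\eta,u)\mapsto\Phi_\eta(u)$ is smooth on a neighborhood of $\mathcal E\times\mathbb R$, and its $u$-derivatives up to order $d+1$ are bounded on $\mathcal E\times\mathbb R$. For each $\eta$, the functions $\Phi_\eta$, $\phi_\eta$, $u\phi_\eta$ and the components of $\partial_\eta\Phi_\eta$ are linearly independent on every left half-line.

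**(A4)** Either (a) $\beta_0^\top x$ is non-constant on a segment in $\mathcal X$ and $\Phi_{\eta_0}$ is not of log-log type, or (b) the family consists of the Cox link alone and $\beta_0\ne0$.

The conditions on the links in (A3) hold for any single analytic link with bounded derivatives. They also hold for the family (3) with unknown $\eta\in[0,\eta_{\max}]$; see the Supplementary Material.

**Theorem 3.** *Assume (2) with $\vartheta_0\in\Theta$, and (A1).*

*(i) For every $n$, $\mathbb P(\vartheta_0\in\mathcal C_n,\ \bar p\in I_n)\ge1-\alpha$. In particular, the test has level $\alpha$.*

*(ii) Assume also (A2)–(A4). Under $H_a$ the power tends to one. Under both $H_0$ and $H_a$, the length of $I_n$ is $O_P(n^{-1/2})$. If $a_0<\infty$, then also $\sup_{\vartheta\in\mathcal C_n}|\vartheta-\vartheta_0|=O_P(n^{-1/2})$.*

No bandwidth, bootstrap, time horizon or shape constraint is involved. Part (i) covers $\beta_0=0$ and the exceptional links. By Theorem 2(iv), consistency is impossible when $\beta_0=0$ or the link is log-log. Part (ii) also shows that failing to reject $H_0$ need not end the analysis, since the cure fraction is still determined at the parametric rate.

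The censoring conditions can be relaxed in two ways. If $C$ has no atom at $\tau$, apply the test at times $\tau_j\uparrow\tau$ with levels $\alpha2^{-j}$, and reject if any of these tests does. This preserves the level and, by continuity of $A$, consistency. If instead $C$ is recorded for all subjects and $\mathbb P(C=\tau\mid X)>0$ almost surely, the test does not need (A1). In that case the subjects with $C=\tau$ form a sample from the same model with no losses.

## 5 Required sample size in a two-arm trial

Consider two arms of $n$ subjects each, all followed until $\tau$. The uncured fractions are $p_1,p_2$, and the uncured have survival functions $S$ and $S^\theta$, with $S$ continuous. The null hypothesis is $\max\{S(\tau),S(\tau)^\theta\}\ge\epsilon$, with $S$, $p_1$, $p_2$ and $\theta>0$ otherwise arbitrary.

Fix $\alpha\in(0,1/2)$, $\bar\theta>1$ and $p_0\in(0,1/8]$. For $\epsilon\le p_0$ and $1<\theta\le\bar\theta$, let $\mathcal A(\epsilon,\theta)$ be the set of alternatives with hazard ratio $\theta$, $S(\tau)\le\epsilon/2$ and $p_1,p_2\in[p_0,1-p_0]$.

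**Theorem 4.** *There are constants $K_1,K_2>0$, depending only on $\alpha,\bar\theta,p_0$, with the following properties.*

*(i) If a test of level $\alpha$ has power at least $1-\alpha$ at some member of $\mathcal A(\epsilon,\theta)$, then*
$$n\ \ge\ \frac{K_1}{(\theta-1)^2\,\epsilon^2\int_\epsilon^1v^{\theta-3}\,dv}.$$

*(ii) There is a test of level $\alpha$, depending only on $\epsilon$ and $\alpha$, that has power at least $1-\alpha$ on all of $\mathcal A(\epsilon,\theta)$ whenever*
$$n\ \ge\ \frac{K_2}{(\theta-1)^2\,\epsilon^{\min(\theta,2)}}.$$

The ratio of the two bounds is at most a constant times $\min\{\log(1/\epsilon),|\theta-2|^{-1}\}$. They therefore match outside any neighborhood of $\theta=2$.

The change at $\theta=2$ has a simple explanation. For $\theta<2$, the information lies in the period when the last fraction of order $\epsilon$ of the low-risk failures occurs. For $\theta>2$, the high-risk arm is nearly exhausted by then, and the information comes from the bulk of the failures.

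## 6 Conclusion and discussion

Within a transformation model, a covariate effect makes sufficient follow-up testable without any assumption on the tail of the baseline. It also allows inference on the cure fraction at rate $n^{-1/2}$ when follow-up is insufficient. Theorem 2 lists the analytic links for which this fails, and Theorem 4 gives the cost in subjects.

The price is model (2) with a restricted link. The converse in Theorem 1 shows that some restriction is unavoidable. Its influence can be examined by a sensitivity analysis. If (2) holds only up to an error $\delta$ on $[0,\tau]\times\mathcal X$, then (5) holds up to $2\delta$ in norm. Replacing $r_n$ by $r_n+2\delta$ and $\epsilon$ by $\epsilon-\delta$ then preserves the level. An empty $\mathcal C_n$ has probability at most $\alpha$ under the model and should be reported as lack of fit.

Our results are theoretical. The radius $r_n$ is conservative, and we have not studied its numerical performance. Efficient procedures, the logarithmic gap at $\theta=2$, and tests for study durations that vary with $x$ are left open.

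## References

Abbring, J. H. (2002). Stayers versus defecting movers: a note on the identification of defective duration models. *Econom. Lett.* 74, 327–331.

Aczél, J., Maksa, G., Ng, C. T. and Páles, Z. (2001). A functional equation arising from ranked additive and separable utility. *Proc. Amer. Math. Soc.* 129, 989–998.

Amico, M. and Van Keilegom, I. (2018). Cure models in survival analysis. *Annu. Rev. Stat. Appl.* 5, 311–342.

Beirlant, J., Bladt, M. and Van Keilegom, I. (2025). Non-parametric cure models through extreme-value tail estimation. arXiv:2504.00243.

Bickel, P. J., Nair, V. N. and Wang, P. C. C. (1992). Nonparametric inference under biased sampling from a finite population. *Ann. Statist.* 20, 853–878.

Efron, B. (1967). The two sample problem with censored data. *Proc. Fifth Berkeley Symp.* 4, 831–853.

Escobar-Bach, M. and Van Keilegom, I. (2019). Non-parametric cure rate estimation under insufficient follow-up by using extremes. *J. R. Stat. Soc. B* 81, 861–880.

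Finkelstein, D. M., Moore, D. F. and Schoenfeld, D. A. (1993). A proportional hazards model for truncated AIDS data. *Biometrics* 49, 731–740.

Hanin, L. and Huang, L.-S. (2014). Identifiability of cure models revisited. *J. Multivariate Anal.* 130, 261–274.

Horowitz, J. L. (1996). Semiparametric estimation of a regression model with an unknown transformation of the dependent variable. *Econometrica* 64, 103–137.

Li, C.-S., Taylor, J. M. G. and Sy, J. P. (2001). Identifiability of cure models. *Statist. Probab. Lett.* 54, 389–395.

Lu, W. and Ying, Z. (2004). On semiparametric transformation cure models. *Biometrika* 91, 331–343.

Lundberg, A. (1977). On the functional equation $f(\lambda(x)+g(y))=\mu(x)+h(x+y)$. *Aequationes Math.* 16, 21–30.

Maller, R., Resnick, S., Shemehsavar, S. and Zhao, M. (2024). Mixture cure model methodology in survival analysis: some recent results for the one-sample case. *Stat. Surv.* 18, 82–138.

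Maller, R. A. and Zhou, S. (1994). Testing for sufficient follow-up and outliers in survival data. *J. Amer. Statist. Assoc.* 89, 1499–1506.

Maller, R. A. and Zhou, X. (1996). *Survival Analysis with Long-Term Survivors*. Wiley.

Pinelis, I. (1994). Optimum bounds for the distributions of martingales in Banach spaces. *Ann. Probab.* 22, 1679–1706.

Ridder, G. (1990). The non-parametric identification of generalized accelerated failure-time models. *Rev. Econ. Stud.* 57, 167–181.

Selukar, S. and Othus, M. (2023). RECeUS: ratio estimation of censored uncured subjects. *Stat. Med.* 42, 209–227.

Shen, P.-S. (2000). Testing for sufficient follow-up in survival data. *Statist. Probab. Lett.* 49, 313–322.

Silva-Resende, L., Alves-Neto, D., Alvares, D. and Tomazella, V. (2026). A parametric framework for assessing and estimating sufficient follow-up time in cure models. arXiv:2608.11029.

Stock, J. H. and Wright, J. H. (2000). GMM with weak identification. *Econometrica* 68, 1055–1096.

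Stute, W. (1993). Consistent estimation under random censorship when covariables are present. *J. Multivariate Anal.* 45, 89–103.

Xie, P., Escobar-Bach, M. and Van Keilegom, I. (2024). Testing for sufficient follow-up in censored survival data by using extremes. arXiv:2309.00868.

Yuen, T. P. and Musta, E. (2024). Testing for sufficient follow-up in survival data with a cure fraction. arXiv:2403.16832.

Yuen, T. P., Musta, E. and Van Keilegom, I. (2025). Testing for sufficient follow-up in cure models with categorical covariates. arXiv:2505.13128.

---

# Supplementary Material: Technical lemmas and proofs

## S1 Identification

Write $\psi=\log\Phi$, so that $\psi'=1/R$ and $\psi(\infty)=0$. Equation (S2) below is of the type studied by Lundberg (1977) and Aczél et al. (2001). Our smoothness assumptions allow a direct solution.

**Proof of Theorem 1.** Divide the identity $pF_u=\tilde p\tilde F_u$ by its value at $t=\tau$. Both sides are then continuous in $x$. Hence
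$$\tilde F_u(t|x)=e^{\gamma(x)}F_u(t|x),\qquad t\le\tau,\ x\in\mathcal X,\tag{S1}$$
where $\gamma=\tilde\psi(\tilde a+\tilde b)-\psi(a+b)$ is $C^1$, and $\tilde p=e^{-\gamma}p$ almost everywhere. The next two steps use only (S1).

The baseline $A$ takes every value in $(-\infty,a)$. Solving (S1) for $\tilde A(t)$ at one fixed $x$ shows that $\tilde A=h(A)$, for a $C^1$ function $h$ on $(-\infty,a)$ with $h'>0$. Thus
$$\tilde\psi\{h(s)+\tilde b(x)\}=\psi\{s+b(x)\}+\gamma(x),\qquad s<a,\ x\in\mathcal X.\tag{S2}$$
Choose an open subsegment along which the derivative of $b$ does not vanish, and use $y=b(x)\in J$ as a coordinate on it. Differentiating (S2) in $y$ and in $s$, and dividing, gives
$$\frac{\tilde b'(y)}{h'(s)}-1=\gamma'(y)\,R(s+y),\qquad s<a,\ y\in J.\tag{S3}$$

*Step 1: $\gamma'=0$ on $J$.* Suppose that $\gamma'(y_0)\ne0$. If $\tilde b'(y_0)=0$, then $R$ is constant on a left half-line, which is excluded. Otherwise use (S3) at $y_0$ to eliminate $1/h'(s)$ from (S3) at $y_0+\delta$. For $0\le\delta\le\delta_0$ with $\delta_0$ small, this gives
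$$R(u+\delta)=c_1(\delta)R(u)+c_2(\delta),\qquad u<a+y_0,$$
where $c_1,c_2$ are continuous and $c_1>0$. Integrating over $\delta$ gives $\int_u^{u+\delta_0}R=C_1R(u)+C_2$ with $C_1>0$. So $R$ is differentiable and
$$C_1R'(u)=\{c_1(\delta_0)-1\}R(u)+c_2(\delta_0).$$
This is (4), a contradiction. If both indices are linear, the left side of (S3) does not depend on $y$. Then $c_2=0$, and we obtain (4) with $\lambda_0=0$.

*Step 2: extension to $\mathcal X$.* Now (S3) gives $\tilde b'(y)=h'(s)$ for all $s$ and $y$, so $h(s)=ks+m_1$ with $k>0$. Put $m(x)=\tilde b(x)-kb(x)$. Then (S2) becomes
$$\tilde\psi\{ku+m_1+m(x)\}=\psi(u)+\gamma(x),\qquad u<a+b(x).$$
Take $x_1,x_2\in\mathcal X$ and let $\delta=\{m(x_1)-m(x_2)\}/k$. On a left half-line we then have $\psi(u+\delta)+\gamma(x_2)=\psi(u)+\gamma(x_1)$. Since $R$ is not periodic there, $\delta=0$, and so $\gamma(x_1)=\gamma(x_2)$. Thus $m$ and $\gamma$ are constant, which proves the stated relations with $c=e^{-\gamma}$.

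If both links are analytic, the relation between them extends to all $u\in\mathbb R$. Letting $u\to\infty$ gives $c=1$.

For the converse, $\Phi/c$ is less than one on $(-\infty,a+\max b]$, so it extends from there to a link. Keep $A$ and $b$, and replace $p$ by $cp$. ∎

**Proof of Theorem 2.** For an analytic link, periodicity of $R$ or equation (4) extends from a half-line to $\mathbb R$. Also $R>0$ and $\int_0^\infty du/R(u)=-\psi(0)<\infty$. This rules out periodic and affine $R$. It leaves only $R=c_0+c_1e^{\lambda_1u}$ with $c_0\ge0$ and $c_1,\lambda_1>0$. Integrating $\psi'=1/R$ gives a generalized logistic link if $c_0>0$. It gives the log-log link if $c_0=0$, which is the case $\lambda_0=0$. Parts (i) and (ii) now follow from Theorem 1.

For (iii), put $\ell=e^s$, $\Lambda(\ell)=e^{h(s)}$, $\theta=e^{b(x)}$ and $\tilde\theta=e^{\tilde b(x)}$. Then (S2) reads $1-e^{-\tilde\theta\Lambda(\ell)}=e^\gamma(1-e^{-\theta\ell})$. Hence $\Lambda(0+)=0$ and
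$$\tilde\theta\,\Lambda'(\ell)\,e^{-\tilde\theta\Lambda(\ell)}=e^{\gamma}\theta e^{-\theta\ell}.$$
Take the ratio of these equations at two points with $\theta_1\neq\theta_2$. It shows that $(\tilde\theta_1-\tilde\theta_2)\Lambda(\ell)-(\theta_1-\theta_2)\ell$ is constant, hence zero. So $\Lambda(\ell)=k\ell$ for some $k>0$. The display then forces $k\tilde\theta=\theta$ and $\gamma=0$ at every $x$.

For (iv), absorb the location and scale of the link into $A$ and $b$. For $z>0$, define $\tilde A$ on $[0,\tau]$ by $e^{-\tilde A}=e^{-A}+z$, and extend it to a baseline.

- For the log-log link, keep $b$. Then (S1) holds with $e^\gamma=\exp(-ze^{-b})$.
- For the generalized logistic link, take $z<\min_{\mathcal X}e^b$ and $e^{\tilde b}=e^b-z$ on $\mathcal X$. Then (S1) holds with $e^\gamma=(1-ze^{-b})^\omega$.

In both cases $z$ can be chosen so that $\min_{\mathcal X}e^\gamma=1-\epsilon$. If $b$ is constant, instead define $\tilde A$ on $[0,\tau]$ by $\tilde F_u=(1-\epsilon)F_u$. In every case $\tilde p=e^{-\gamma}p\le1$, and the new model is equivalent to the old one and satisfies $H_0$. ∎

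## S2 Level and power

The Fourier transform of $e^{-|x|}$ is a multiple of $(1+|\cdot|^2)^{-(d+1)/2}$. So $\|\cdot\|$ is a multiple of the Sobolev norm of order $-(d+1)/2$. It is therefore a Hilbert norm, and it is bounded by the total variation. For smooth $f$,
$$\|f\sigma\|+\Big|\int f\,d\sigma\Big|\le K_f\|\sigma\|,\tag{S4}$$
where $K_f$ depends only on bounds for $f$ and its derivatives up to order $d+1$ on a fixed neighborhood of $\mathcal X$.

**Lemma S1.** *Assume (A1). Let $g(t,x)$ be measurable, with values in the unit ball of a separable Hilbert space. Put $M=\sum_iW_i\,g(T_i,X_i)-\mathbb E\,g(T,X)$. For $\delta\in(0,1)$, with probability at least $1-\delta$,*
$$\|M\|\le\sqrt{\frac{2\log(2/\delta)}{n}}\Big(2+n\sum_jw_j^2\Big).$$
*Under (A2), both $\|M\|$ and $r_n$ are $O_P(n^{-1/2})$.*

**Proof.** We write $M$ as the final value of a martingale. Let $g_i=g(T_i,X_i)$. First reveal the pairs $(T_i,X_i)$ one at a time, with increments $(g_i-\mathbb Eg)/n$.

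Next attach independent uniform tie-breakers to the $C_i$. For each loss in turn, reveal its time, tie-breaker and stratum. These determine the risk set, its size $N$, and the common weight $w_j$ of its members. Then reveal which member is lost.

By (A1), given all the $(T_i,X_i)$, the censoring times and tie-breakers are i.i.d. within each stratum. Exchanging those of two members of the risk set changes nothing revealed so far. Hence the lost member $i$ is uniformly distributed on the risk set. For $N\ge2$ the increment is
$$w_j\Big\{\frac1{N-1}\sum_{l\ne i}g_l-g_i\Big\},$$
with the sum taken over the risk set. It has conditional mean zero and norm at most $2w_j$. For $N=1$ the increment is zero.

We now use the method of Pinelis (1994). Let $z$ be a fixed vector, and let $Z$ be centered with $\|Z\|\le w$. Then $\|z+Z\|^2\le\|z\|^2+w^2+2\langle z,Z\rangle$. The right side lies between $(\|z\|-w)^2$ and $(\|z\|+w)^2$, and its mean is their midpoint. Since $u\mapsto\cosh\sqrt u$ is increasing and convex,
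$$\mathbb E\cosh\|z+Z\|\le\cosh\|z\|\cosh w\le e^{w^2/2}\cosh\|z\|.$$
Iterating over the at most $2n$ increments gives, for $\lambda>0$,
$$\mathbb E\Big[\cosh(\lambda\|M\|)\exp\Big\{-2\lambda^2\Big(\frac1n+\sum_jw_j^2\Big)\Big\}\Big]\le1 .$$
Markov's inequality with $\lambda^2=n\log(2/\delta)/2$ proves the first claim.

Let $N_*$ be the smallest number of subjects with $Y_i=\tau$ in any stratum. Every risk set contains at least $N_*$ subjects besides the lost one, and has total weight at most one. So $w_j\le1/N_*$. Under (A2), $N_*/n$ tends to a positive limit, and the second claim follows. ∎

**Proof of Theorem 3(i).** If $g$ vanishes for $t>\tau$ and $r_n<\infty$, only observed failures contribute to $\sum_i W_ig_i$. Apply Lemma S1 with $\delta=\alpha/3$ to three functions.

The first is
$$t\mapsto\big[1\{T\le t\}-\pi_{\vartheta_0,A(t)}(X)1\{T\le\tau\}\big]\delta_X,$$
viewed as an element of $L_2(dt/\tau)$ with values in the Hilbert space of $\|\cdot\|$. It has norm at most one, and mean zero by (5). This gives $D_n(\vartheta_0)\le r_n$.

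The second is $1\{T\le\tau\}$, whose mean is at most $\max_x q_{\vartheta_0}(x)$. The third is $\{1-e(\vartheta_0)\}1\{T\le\tau\}/q_{\vartheta_0}(X)$, whose mean is $\{1-e(\vartheta_0)\}\bar p$. On the intersection of the three events, $\vartheta_0\in\mathcal C_n$ and $\bar p\in I_n$. ∎

For the power, let $\mu(dx)=p(x)\,\mathbb P(X\in dx)$, a measure with support $\mathcal X$. Write $q_0=q_{\vartheta_0}$ and $\Phi_0=\Phi_{\eta_0}$, so that $\nu_\tau=q_0\mu$. Let $D$ be defined as $D_n$, with $\nu$ in place of $\hat\nu$. Put
$$\Theta_0=\{\vartheta:\max_xq_\vartheta(x)\ge\nu_\tau(\mathcal X)/2\},\qquad\rho(\vartheta)=|\eta-\eta_0|+|\beta-\beta_0|+\int|q_\vartheta-q_0|\,d\mu .$$
By Dini's theorem, $\Phi_\eta(u)$ is jointly continuous on $\mathcal E\times[-\infty,\infty]$. Hence $\Theta_0$ is compact, with $a=\infty$ allowed, and $a$ is bounded below on it. The function $\rho$ is continuous and vanishes only at $\vartheta_0$. By (A3), inequality (S4) holds with one constant for all the functions $q_\vartheta$, $1/q_\vartheta$ and $\pi_{\vartheta,s}$ with $\vartheta\in\Theta_0$.

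**Lemma S2.** *Under (A3) and (A4), there is $c>0$ such that $D(\vartheta)\ge c\,\rho(\vartheta)$ for all $\vartheta\in\Theta_0$.*

**Proof.** Suppose not. Then there are $\vartheta_j\in\Theta_0$ with $\rho_j=\rho(\vartheta_j)>0$ and $D(\vartheta_j)/\rho_j\to0$. Let $s_j(t)$ attain the minimum in $D(\vartheta_j)$, and write $q_j=q_{\vartheta_j}$.

Pass to a subsequence along which $\vartheta_j\to\vartheta_*$ and the integrand of $D(\vartheta_j)^2/\rho_j^2$ tends to zero for almost every $t$. Multiplying by $q_j$ and using (S4), we have for such $t$
$$\Big\|\big[\Phi_0\{A(t)+\beta_0^\top x\}\,q_j-\Phi_{\eta_j}\{s_j(t)+\beta_j^\top x\}\,q_0\big]\mu\Big\|=o(\rho_j).\tag{S5}$$

*Step 1: the limit is $\vartheta_0$.* Any limit point $\tilde A(t)$ of $s_j(t)$ satisfies
$$\Phi_{\eta_*}\{\tilde A(t)+\beta_*^\top x\}=\frac{q_{\vartheta_*}(x)}{q_0(x)}\,\Phi_0\{A(t)+\beta_0^\top x\},\qquad x\in\mathcal X .$$
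At one fixed $x$, this equation defines a continuous non-decreasing function $\tilde A$ on $[0,\tau]$ with $\tilde A(\tau)=a_*$. By continuity, the equation then holds for all $t$ and $x$. It is (S1).

Apply the proof of Theorem 1 in case (a), and the proof of Theorem 2(iii) in case (b). The two links agree up to location and scale, so $\eta_*=\eta_0$, $k=1$ and $m_1+m_2=0$. Moreover $(\beta_*-\beta_0)^\top x=m_2$ on $\mathcal X$, which lies in no hyperplane. Hence $\beta_*=\beta_0$ and $\tilde A=A$. So $\vartheta_j\to\vartheta_0$, $\rho_j\to0$, and $s_j(t)\to A(t)$.

*Step 2: linearization.* Along a further subsequence,
$$\frac{\eta_j-\eta_0}{\rho_j}\to\dot\eta,\qquad\frac{\beta_j-\beta_0}{\rho_j}\to\dot\beta,\qquad\frac{(q_j-q_0)\mu}{\rho_j}\to\xi\ \text{ weakly}.$$
These limits are not all zero. Indeed, $q_j-q_0$ has constant sign up to a uniform error $O(|\eta_j-\eta_0|+|\beta_j-\beta_0|)$. For $a_0=\infty$ this holds because $q_0=1$, and for $a_0<\infty$ it holds by monotonicity in $a$. So $\dot\eta=0$ and $\dot\beta=0$ together imply $|\xi(\mathcal X)|=1$.

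Fix $t$ satisfying (S5) with $s=A(t)$ finite, and put $u=s+\beta_0^\top x$. The measure in (S5) equals
$$\Phi_0(u)(q_j-q_0)\mu-\big\{\Phi_{\eta_j}(s_j+\beta_j^\top x)-\Phi_0(u)\big\}q_0\mu .$$
The first term has norm at most $\rho_j$. Uniformly in $x$, the expression in braces equals
$$(\eta_j-\eta_0)^\top\partial_\eta\Phi_0(u)+\phi_0(u)\{s_j-s+(\beta_j-\beta_0)^\top x\}+o(\rho_j+|s_j-s|).$$
Since $\|\phi_0(u)q_0\mu\|>0$, it follows that $s_j-s=O(\rho_j)$. Let $\dot h(s)$ be a limit point of $(s_j-s)/\rho_j$. Divide by $\rho_j$ and pass to the limit against smooth test functions. We find $\xi=\dot\gamma\,q_0\mu$, where
$$\dot\gamma(x)=\frac{\dot\eta^\top\partial_\eta\Phi_0(u)}{\Phi_0(u)}+\frac{\dot h(s)+\dot\beta^\top x}{R(u)},\qquad u=s+\beta_0^\top x,\tag{S6}$$
and $R=\Phi_0/\phi_0$.

The right side is continuous in $x$, and $\xi$ does not depend on $t$. So $\dot\gamma$ is the same function on $\mathcal X$ for all these $t$. The corresponding values of $s$ are dense in $(-\infty,a_0)$. Solving (S6) at one $x$ extends $\dot h$ to a smooth function, and (S6) then holds for all $s<a_0$ and $x\in\mathcal X$.

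*Step 3: equation (S6) has only the zero solution.* In case (a), use $y=\beta_0^\top x$ as a coordinate on the segment. There $\dot\beta^\top x=\dot ky+\text{const}$. Applying $\partial_y-\partial_s$ to (S6) gives
$$\dot k-\dot h'(s)=\dot\gamma'(y)R(s+y).$$
If $\dot\gamma'\neq0$ somewhere, Step 1 of the proof of Theorem 1 gives (4) with $\lambda_0=0$. The link would then be log-log, which is excluded. Hence $\dot h(s)=\dot ks+\dot m$ for some constant $\dot m$. For each $x\in\mathcal X$, equation (S6) now reads
$$\dot\gamma(x)\Phi_0(u)=\dot\eta^\top\partial_\eta\Phi_0(u)+\big\{\dot ku+\dot m+(\dot\beta-\dot k\beta_0)^\top x\big\}\phi_0(u)$$
for $u$ in a left half-line. By (A3), we get $\dot\gamma(x)=0$, $\dot\eta=0$, $\dot k=0$ and $\dot m+\dot\beta^\top x=0$. As this holds for all $x\in\mathcal X$, also $\dot\beta=0$.

In case (b) there is no $\eta$, and (S6) says $\dot h(s)+\dot\beta^\top x=\dot\gamma(x)R(s+\beta_0^\top x)$. With $\ell=e^s$ and $\theta=e^{\beta_0^\top x}$,
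$$R(s+\beta_0^\top x)=\frac{e^{\theta\ell}-1}{\theta\ell}=1+\frac{\theta\ell}2+\frac{\theta^2\ell^2}6+\cdots .$$
Subtract the equations at two points with $\theta_1\ne\theta_2$. Comparing coefficients gives $\dot\gamma(x_1)\theta_1^i=\dot\gamma(x_2)\theta_2^i$ for $i=1,2$, so both values of $\dot\gamma$ vanish. Hence $\dot\gamma=0$ on $\mathcal X$, and then $\dot\beta=0$.

In both cases all three limits in Step 2 vanish, a contradiction. ∎

**Proof of Theorem 3(ii).** By Lemma S1,
$$Z_n=\Big(\frac1\tau\int_0^\tau\|\hat\nu_t-\nu_t\|^2dt\Big)^{1/2}+\|\hat\nu_\tau-\nu_\tau\|=O_P(n^{-1/2}).$$
The second condition defining $\mathcal C_n$ then gives $\mathcal C_n\subset\Theta_0$ with probability tending to one. By (S4), $|D_n-D|\le KZ_n$ on $\Theta_0$ for a constant $K$. Lemma S2 therefore yields
$$\sup_{\vartheta\in\mathcal C_n}\rho(\vartheta)=O_P(n^{-1/2}).$$

Under $H_a$, the compact set $\{\vartheta\in\Theta_0:e(\vartheta)\ge\epsilon\}$ does not contain $\vartheta_0$. So $\rho$ is bounded away from zero on it, and the power tends to one.

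Uniformly on $\Theta_0$, the quantity $1-e(\vartheta)$ is bounded away from zero, and
$$\Big|\int\frac{d\hat\nu_\tau}{q_\vartheta}-\bar p\Big|\le\Big|\int\frac{d(\hat\nu_\tau-\nu_\tau)}{q_\vartheta}\Big|+\int\frac{|q_0-q_\vartheta|}{q_\vartheta}\,d\mu\le K\{Z_n+\rho(\vartheta)\}.$$
This gives the length of $I_n$. Finally, if $a_0<\infty$, positivity of $\phi_0$ gives $|a-a_0|\le K\rho(\vartheta)$ near $\vartheta_0$, which proves the last claim. ∎

**Verification of (A3).** For a single analytic link, a linear relation among $\Phi$, $\phi$ and $u\phi$ would make $R$ affine. This was ruled out in the proof of Theorem 2.

For the family (3), put $z=e^u$. As $u\to-\infty$,
$$\Phi_\eta=z-\tfrac{1+\eta}2z^2+O(z^3),\qquad\partial_\eta\Phi_\eta=-\tfrac12z^2+\tfrac{3+4\eta}6z^3+O(z^4),$$
$$\frac{\phi_\eta-\Phi_\eta}{1+\eta}=-\tfrac12z^2+\tfrac{2+4\eta}6z^3+O(z^4),\qquad u\phi_\eta\sim z\log z .$$
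These expansions give the linear independence. They also show that no two members differ only by location and scale, and that none is of log-log type.

Let $\Lambda=-\log(1-\Phi_\eta)$ and $w=\Lambda'=z/(1+\eta z)$. Then $w'=w(1-\eta w)$ and $0\le w\le\Lambda$. Each derivative of $\Phi_\eta$ is thus $e^{-\Lambda}$ times a polynomial in $w$ and $\eta$, and is uniformly bounded.

## S3 Sample size

**Proof of Theorem 4.** Constants implied by $O$, $\lesssim$ and $\asymp$ depend only on $\alpha,\bar\theta,p_0$. Put
$$\sigma=S(\tau),\qquad\kappa=\frac\sigma{1-\sigma},\qquad v(t)=\frac{S(t)-\sigma}{1-\sigma}.$$
Given $T\le\tau$, the variable $v(T)$ is uniform on $[0,1]$ in arm 1. In arm 2 it has distribution function
$$L_{\theta,\kappa}(v)=\frac{(v+\kappa)^\theta-\kappa^\theta}{(1+\kappa)^\theta-\kappa^\theta}.$$

*(i) Lower bound.* Given a member of $\mathcal A(\epsilon,\theta)$, keep $\theta$ and define
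$$\tilde S=\epsilon+(1-\epsilon)v\ \text{ on }[0,\tau],\qquad\tilde p_1=p_1\frac{1-\sigma}{1-\epsilon},\qquad\tilde p_2=p_2\frac{1-\sigma^\theta}{1-\epsilon^\theta}.$$
Both fractions are at most one because $\epsilon\le p_0$, and the new model satisfies $H_0$. The distribution of the data changes only in that $\kappa$ is replaced by $\tilde\kappa=\epsilon/(1-\epsilon)\le2\epsilon$ in $L_{\theta,\kappa}$.

The square roots of the two densities are the $L_2$-normalized versions of $f=(v+\kappa)^{(\theta-1)/2}$ and $\tilde f=(v+\tilde\kappa)^{(\theta-1)/2}$. We have $\int_0^1f^2\ge1/\theta$ and
$$0\le\tilde f-f\le\tfrac{\theta-1}2\,(v+2\epsilon)^{(\theta-1)/2}\log(1+2\epsilon/v).$$
Splitting the integral at $v=\epsilon$, the squared Hellinger distance per subject satisfies
$$H^2\le4\theta\int_0^1(\tilde f-f)^2\lesssim(\theta-1)^2\Big(\epsilon^\theta+\epsilon^2\int_\epsilon^1v^{\theta-3}dv\Big)\lesssim(\theta-1)^2\epsilon^2\int_\epsilon^1v^{\theta-3}dv .$$
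Power minus level is at most the total variation distance, which is at most $(nH^2)^{1/2}$. So $1-2\alpha\le(nH^2)^{1/2}$, which proves (i).

*(ii) The test and its level.* Condition on the numbers $d_1,d_2$ of failures in the two arms. For each $h\in\{\epsilon,1/8\}$, put $m=\lfloor hd_1\rfloor$, and ignore this $h$ if $m=0$.

Let $t_k$ be the $(km)$-th largest failure time in arm 1, and let $V_k=v(t_k)$, for $k=1,\dots,6$. For $k=1,2,3$, let $N_k$ count the failures of arm 2 in $(t_{2k},t_{2k-1}]$. The $V_k$ are uniform order statistics. Given arm 1, $N_k$ is binomial with parameters $d_2$ and
$$P_k=L_{\theta,\kappa}(V_{2k})-L_{\theta,\kappa}(V_{2k-1}).$$
Let $z=6/\sqrt\alpha$. By Chebyshev's inequality, with probability at least $1-\alpha/2$ all of the at most 18 inequalities
$$\Big|V_k-\frac{km}{d_1+1}\Big|\le\frac{z\sqrt{km}}{d_1+1},\qquad|N_k-d_2P_k|\le z\sqrt{d_2P_k}\tag{S7}$$
hold.

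Call a pair $(\tilde\theta,\tilde\kappa)$ *accepted* if, for each $h$, there are $0\le\tilde V_1\le\dots\le\tilde V_6\le1$ that satisfy (S7) with $L_{\tilde\theta,\tilde\kappa}$ in place of $L_{\theta,\kappa}$. Reject $H_0$ if no null pair is accepted. The true pair is accepted whenever (S7) holds, so the level is at most $\alpha$.

*Power.* Take a member of $\mathcal A(\epsilon,\theta)$. Choose $h=\epsilon$ if $\theta\le2$ and $h=1/8$ otherwise, and put $\delta=(nh^\theta)^{-1/2}$. The condition on $n$ gives
$$\delta\lesssim K_2^{-1/2}(\theta-1)\,\epsilon/h.\tag{S8}$$
For large $K_2$, $\delta$ is small. Also, with probability at least $1-\alpha$, both (S7) and $d_1,d_2\ge np_0/4$ hold. We show that on this event no null pair is accepted.

Suppose that a null pair $(\tilde\theta,\tilde\kappa)$ is accepted. Write $L=L_{\theta,\kappa}$, $\tilde L=L_{\tilde\theta,\tilde\kappa}$ and $h'=m/(d_1+1)\asymp h$. Since $m\gtrsim\delta^{-2}$, both $V_k$ and $\tilde V_k$ equal $kh'\{1+O(\delta)\}$. Since $\kappa\le\epsilon\le h$, we have $L'\asymp h^{\theta-1}$ on $[h'/2,7h']$. Hence $d_2P_k\asymp\delta^{-2}$, and
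$$L(\tilde V_{2k})-L(\tilde V_{2k-1})=P_k\{1+O(\delta)\}.$$
The second inequality in (S7) implies $|\sqrt{N_k}-\sqrt{d_2P_k}|\le z$, and the same holds for the accepted pair. Therefore also
$$\tilde L(\tilde V_{2k})-\tilde L(\tilde V_{2k-1})=P_k\{1+O(\delta)\}.$$

By Cauchy's mean value theorem, there are points $\xi_k\in(\tilde V_{2k-1},\tilde V_{2k})$, $k=1,2,3$, with $E(\xi_k)=O(\delta)$, where
$$E(v)=\log\frac{L'(v)}{\tilde L'(v)}=\text{const}+(\theta-1)\log(v+\kappa)-(\tilde\theta-1)\log(v+\tilde\kappa).$$
These points and the gaps between them are all of order $h$.

If $\tilde\theta\le1$, then $E(\xi_3)-E(\xi_1)\gtrsim\theta-1$, so $\delta\gtrsim\theta-1$.

If $\tilde\theta>1$, the null hypothesis gives $\tilde\kappa\ge\epsilon/(1-\epsilon)\ge2\kappa$. Regard $E$ as a function of $y=\log(v+\tilde\kappa)$. The term containing $\tilde\theta$ is linear in $y$, and so, for $v\asymp h$,
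$$-\frac{d^2E}{dy^2}=(\theta-1)\frac{(\tilde\kappa-\kappa)(v+\tilde\kappa)}{(v+\kappa)^2}\gtrsim(\theta-1)\frac{\tilde\kappa(h+\tilde\kappa)}{h^2}.$$
On the $y$ scale, the gaps between the three points are of order $h/(h+\tilde\kappa)$. The second divided difference of $E$ at these points is therefore $O\{\delta(h+\tilde\kappa)^2/h^2\}$. It also equals half the second derivative at an intermediate point. Hence
$$\delta\gtrsim(\theta-1)\frac{\tilde\kappa}{h+\tilde\kappa}\ge(\theta-1)\frac{\epsilon}{2h}.$$

In both cases $\delta\gtrsim(\theta-1)\epsilon/h$, which contradicts (S8) when $K_2$ is large. ∎
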